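# Permutation-Invariant Deletion Codes Beyond the Gilbert–Varshamov Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation-invariant deletion (PID) removes one entry of a permutation and reveals only the relative order of the others. For fixed $t\ge2$, the optimal redundancy of a length-$n$ code correcting $t$ PIDs was known to lie between $t\log n$ and $3t\log n$, up to lower-order terms. We improve both leading coefficients, placing the optimal redundancy between $(2t-o(1))\log n$ and $(3t-1+o(1))\log n$. The upper bound exceeds the Gilbert–Varshamov code size by a factor $n^{1-o(1)}$. It comes from a random linear hash of local patterns in the position and value orders, followed by one further bit. For a linear number $t=\delta n$ of PIDs and every $\delta<1$, we also construct codes that approach the optimal rate $1-\delta$ and have polynomial-time encoders and decoders.

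## I. Introduction

Rank modulation stores a permutation in the relative charges of memory cells. When a cell is lost, the reader may be able to compare only the cells that remain. The output is then a pattern of the stored permutation, and both the position and the value of the lost entry are hidden. Gabrys et al. [1] introduced this error as a *permutation-invariant deletion* (PID). They distinguished it from a *symbol-invariant deletion* (SID), in which the surviving entries keep their values.

Let $M(n,t)$ be the largest size of a code in $\mathcal S_n$ correcting $t$ PIDs, and put $\operatorname{red}(n,t)=\log(n!/M(n,t))$. The basic questions are how this quantity grows and whether it can be approached efficiently.

### A. Related Work and Problem Formulation

One PID can be corrected with redundancy $2\log n+O(1)$ [1]. For fixed $t$, Wu, Bui, Niu, Vu and Wang [2] proved
$$t\log n-O_t(1)\le \operatorname{red}(n,t)\le 3t\log n-\log\log n+O_t(1).$$
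Their upper bound gains a logarithmic factor over the Gilbert–Varshamov (GV) bound, following related work on SIDs [3]. They also built systematic codes with $7t-1$ marker symbols and running time $n^{O(t)}$.

For words over a fixed alphabet, Levenshtein's coefficient $2t$ [4] was recently lowered to $2t-1$ by En Gad [5], and it has been matched by explicit codes [6], [7]. Our upper bound builds on [5]. The ideas of hashing local patterns linearly, two-coloring the remaining conflicts, and saving a factor $n$ whenever two conflicts overlap all come from that paper.

The theorem of [5] does not cover PIDs, because a PID is not a local change of a word. It disturbs two orders at once, an inserted point has two independent coordinates, and a later edit can touch both of them. We handle this with features defined in both orders, a forest structure on overlapping conflicts, and a coloring rule that inspects only a bounded neighborhood of a codeword.

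For linearly many SIDs, efficient codes of positive rate were given in [8]. Our second construction adapts the indexing method of [9], [10], applying it to positions and values simultaneously.

### B. Main Contributions

**Theorem 1 (Fixed Number of Deletions).** For every fixed $t\ge1$,
$$2t\log n-O_t(\log\log n)\le \operatorname{red}(n,t)\le(3t-1+o(1))\log n .$$

For $t=2$, the leading coefficient therefore lies in $[4,5]$, where the previous range was $[2,6]$.

**Theorem 2 (Linear Number of Deletions).** Fix $\varepsilon>0$. For all large $n$ and every $t\le(1-\varepsilon)n$, there is a code $\mathcal C\subseteq\mathcal S_n$ correcting $t$ PIDs with
$$\log|\mathcal C|\ge(n-t-\varepsilon n)\log n .$$
It can be constructed, encoded and decoded deterministically in time $n^{O(1/\varepsilon)}$.

Every code correcting $t$ PIDs has at most $(n-t)!$ codewords, so the rate in Theorem 2 is optimal as $\varepsilon\to0$.

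Theorem 1 does not determine the leading coefficient for $t\ge2$. Its upper bound is existential, and the resulting codes are not systematic.

### C. Organization of the Paper

Section II develops the geometric tools and proves the lower bound in Theorem 1. Section III proves the upper bound, and Section IV proves Theorem 2. Section V compares the bounds, and Section VI concludes.

## II. Notation and Preliminaries

Logarithms are binary and $n$ is sufficiently large. Put
$$k=\lceil\log^2n\rceil,\qquad L=\lceil\log^3n\rceil .$$
Let $B$ be a constant, specified in each application, and set
$$K=(4B+1)k,\qquad c=4B+2 .$$
Implicit constants may depend on $t$, $\varepsilon$ and $B$.

### A. Diagrams and the PID Model

A *diagram* is a finite subset of the plane with distinct $x$-coordinates and distinct $y$-coordinates. Its *pattern* is the permutation obtained by ranking both coordinates. Write $P_\pi=\{(i,\pi_i):i\in[n]\}$.

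A PID removes one point and returns the pattern of what remains. Two permutations are *confusable* if deleting $t$ points from each can give the same pattern. A code corrects up to $t$ PIDs exactly when no two of its codewords are confusable.

A *horizontal window* is a set of points that are consecutive in the $x$-order. Its pattern is the relative order of their $y$-coordinates, read from left to right. Vertical windows are defined symmetrically. Every statement below about horizontal windows also holds for vertical ones.

Call $\pi$ *regular* if the following two conditions hold.

1. The horizontal windows of length $k$ in $P_\pi$ have distinct patterns, and so do the vertical ones.
2. Every axis-parallel square of side $6L$ contains at most $k$ points of $P_\pi$.

**Lemma 1 (Regularity).** Only an $n^{-\omega(1)}$ fraction of $\mathcal S_n$ is not regular.

*Proof.* Let $q=\lfloor\sqrt k\rfloor$, so that $q!=n^{\omega(1)}$. Consider the windows starting at positions $p$ and $p+j$ in a random permutation.

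If $j\ge q$, their first $q$ entries are disjoint and have the same pattern with probability $1/q!$. If $j<q$, equality of the two patterns forces $\pi_p,\pi_{p+j},\dots,\pi_{p+(q-1)j}$ to be monotone, which has probability $2/q!$.

A given square contains at least $k$ points with probability at most $\binom{6L+1}{k}\bigl(\frac{6L+1}{n-k}\bigr)^k=n^{-\omega(1)}$. A union bound over $O(n^2)$ pairs of windows and $O(n^2)$ squares finishes the proof. ∎

### B. Rigidity and Features

Fix a regular $\pi$, and call the points of $P_\pi$ *original*. A *modification* is a diagram obtained from $P_\pi$ by removing at most $B$ points and adding at most $B$ *new* points. New points lie in $(0,n+1)^2$ and have noninteger coordinates. In a modification, each coordinate of a point differs from the corresponding rank by at most $B+1$.

**Lemma 2 (Rigidity).** Let $W$ and $W'$ be horizontal windows of modifications $P$ and $P'$. Suppose they have the same length, at least $K$, and the same pattern. Then some original point occupies the same place in $W$ and in $W'$.

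*Proof.* Take $4B+1$ disjoint runs of $k$ consecutive places. In $W$, a run is a window of $P_\pi$ unless it contains a new point or a removed point lies horizontally between its ends. At most $2B$ runs fail in $W$, and at most $2B$ fail in $W'$. Some run is therefore a window of $P_\pi$ in both. These two windows have the same pattern, so they coincide by regularity. ∎

The *horizontal context* of a point $z$ is the window of points whose horizontal rank is within $L$ of that of $z$. It is shorter near the two ends. The *feature* of $z$ records the patterns of its horizontal and vertical contexts, together with the place of $z$ in each.

Let $F(P)$ be the sum, over all $z\in P$, of the unit vector indexed by the feature of $z$. This is a vector over $\mathbb F_2$ that depends only on the pattern of $P$, so we also write $F(\rho)$ for a permutation $\rho$. The weight of a vector $d$ is denoted by $|d|$.

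**Lemma 3 (Features Locate Points).** Let $P$ and $P'$ be modifications.

(a) If $z\in P$ and $z'\in P'$ have the same feature, then each coordinate of $z$ is within $c$ of that of $z'$. If also $P=P'$, then $z=z'$.

(b) If $F(P)=F(P')$, then $P$ and $P'$ have the same pattern.

*Proof.* (a) Apply Lemma 2 to the horizontal contexts. The ranks of the common original point in $P$ and $P'$ differ by at most $2B$, and so do the ranks of $z$ and $z'$. Their $x$-coordinates thus differ by at most $4B+2$. If $P=P'$, the ranks are equal. The vertical case is the same.

(b) By (a), equality of features defines a bijection $z\mapsto z'$ from $P$ to $P'$. Let $z_2$ be the horizontal successor of $z_1$, and let $w$ be the successor of $z_1'$. The point $w$ exists because $z_1$ and $z_1'$ have the same feature.

The contexts of $z_1$ and $z_2$ intersect in a window of length at least $L$. Its pattern occurs in $P'$ inside the context of $z_1'$, with $w$ in the place of $z_2$. It also occurs inside the context of $z_2'$, with $z_2'$ in that place. Lemma 2 makes these two windows equal, so $w=z_2'$. The bijection therefore preserves the horizontal order, and likewise the vertical order. ∎

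### C. The Lower Bound in Theorem 1

Take $B=t$ and $m=\lfloor n/(K+1)\rfloor-1$. Consider deleting $t$ of the $m$ positions $K+1,2(K+1),\dots,m(K+1)$ from a regular $\pi$. These positions separate $m+1$ segments of $K$ consecutive positions each.

Suppose that two choices give diagrams $P$ and $P'$ with the same pattern. Compare a segment in $P$ with the window occupying the same ranks in $P'$. By Lemma 2, some point of the segment has the same rank in both diagrams. Hence the two choices delete equally many points to the left of that segment. This holds for every segment, so the choices coincide.

Every regular codeword thus has at least $\binom mt$ descendants in $\mathcal S_{n-t}$. Different codewords have disjoint sets of descendants, so Lemma 1 gives
$$M(n,t)\le\frac{(n-t)!}{\binom mt}+\frac{n!}{n^{\omega(1)}}=O\!\left(\frac{n!\,\log^{2t}n}{n^{2t}}\right).$$
This is the claimed lower bound on the redundancy. ∎

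## III. Codes Beyond the Gilbert–Varshamov Bound

The case $t=1$ is in [1], so assume $t\ge2$. Fix $\varepsilon\in(0,1)$ and define
$$s_0=\lceil2/\varepsilon\rceil,\qquad R=2^{s_0},\qquad B=t(R+1),\qquad S=s_0(R+1)^{R+1}.$$
We will prove that $\operatorname{red}(n,t)\le(3t-1+\varepsilon)\log n+O(1)$.

### A. A Linear Hash and One Further Bit

Let $r=\lceil(3t-1+\varepsilon)\log n\rceil$, and let $H$ be a uniformly random linear map from the feature space to $\mathbb F_2^r$. Define a graph $\Gamma$ on $\mathcal S_n$ by joining distinct confusable $\rho,\rho'$ whenever $H(F(\rho))=H(F(\rho'))$.

The *vector* of this edge is $F(\rho)+F(\rho')$, and it lies in the kernel of $H$. Let $D_j(\pi)$ be the set of vectors of the edges on walks of length at most $j$ from $\pi$. Call $\pi$ *good* if $D_{R+1}(\pi)=D_R(\pi)$ and this set is linearly independent.

**Proposition 1 (Most Permutations Are Good).** Every regular $\pi$ is good with probability $1-o(1)$, uniformly in $\pi$.

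We first deduce the upper bound. By Proposition 1 and Lemma 1, we can fix $H$ so that at least $n!/2$ permutations are good. For each independent set $D$ of vectors, fix a linear functional $\ell_D$ that equals $1$ on every member of $D$. For good $\pi$, put
$$\chi(\pi)=\ell_{D_R(\pi)}(F(\pi)).$$

If $\pi$ and $\sigma$ are good and adjacent, then $D_R(\sigma)\subseteq D_{R+1}(\pi)=D_R(\pi)$. By symmetry, the two sets are equal. They contain $F(\pi)+F(\sigma)$, so $\chi(\pi)\ne\chi(\sigma)$.

The good permutations with a given value of $(H(F(\pi)),\chi(\pi))$ therefore form a code correcting $t$ PIDs. One of these codes has size at least $n!/2^{r+2}$. Since $\varepsilon$ is arbitrary, this proves Theorem 1.

The rest of this section proves Proposition 1 for a fixed regular $\pi$.

### B. The Effect of a Conflict

A *script* deletes $t$ points from a modification $P$ with $n$ points and inserts $t$ new points, giving a modification $P'$. Its *vector* is $F(P)+F(P')$. Every walk of length at most $R+1$ from $\pi$ can be realized by successive scripts starting at $P_\pi$. By Lemma 3(b), the edge vectors on such a walk are nonzero.

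The $2t$ deleted or inserted points are the *edits* of the script. The two coordinates of an edit are its horizontal and vertical *sites*.

A horizontal site *affects* a point of $P$ or $P'$ if it lies in the closed interval spanned by the horizontal context of that point. When the context is cut short at one end, we extend this interval to the boundary. Vertical sites are treated symmetrically.

Points affected by no site keep their features. A site affects at most $2L+1$ points in each of $P$ and $P'$, all within $2L$ of it in the relevant coordinate. Consequently, the vector $d$ of any script satisfies
$$|d|\le4t(4L+2).\tag{1}$$

Call a script *spread* if, on each axis, its sites are more than $3L$ from one another and from $0$ and $n+1$. Call a vector *heavy* if its weight is at least $16tL-L$.

**Lemma 4 (Spread Scripts Are Heavy).** Let a spread script have vector $d$. To each site one can assign $4L-O(k)$ features in the support of $d$, each belonging to an original point affected by that site. The sets assigned to different sites are disjoint. In particular, $d$ is heavy.

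*Proof.* Consider a horizontal site $x$. There are $2L-O(k)$ original points $z\in P$ whose horizontal context has at least $K$ points strictly on each side of $x$. Suppose the feature of such a point also occurs in $P'$.

Apply Lemma 2 to the first $K$ places and to the last $K$ places of the two contexts. This gives original points on opposite sides of $x$ whose ranks differ by the same amount in $P$ and in $P'$. But $x$ is the only horizontal site between them, so this difference changes by one. The contradiction shows that the feature of $z$ lies in the support of $d$.

The same argument with $P$ and $P'$ exchanged gives another $2L-O(k)$ features. Now discard every point that is also affected by a vertical site. These points lie in $2t$ squares of side $4L$, so only $O(k)$ are discarded. No remaining point is affected by another site, and Lemma 3(a) shows that the assigned features are distinct. Vertical sites are handled in the same way. ∎

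Join two original points if their $x$-coordinates or their $y$-coordinates differ by at most $3L$. This graph has degree $O(L)$, and *distance* below always means distance in this graph.

The *anchor* of a site is an original point nearest to it in the relevant coordinate. Thus each edit has two anchors. The distance between two edits is the least distance between their anchors.

**Lemma 5 (A Heavy Vector Locates Its Script).** If two scripts have the same heavy vector, every anchor of the first is within distance $2$ of an anchor of the second.

*Proof.* Fix a site of the first script. The other sites account for at most $(4t-1)(4L+2)$ features of the vector. This site therefore accounts for at least $3L-O(1)$ features, and at most $2B$ of them belong to new points.

Choose one that belongs to an original point $z$. The same feature belongs to a point affected by some site of the second script. By Lemma 3(a), $z$ is within $2L+c$ of that site. Both anchors are thus equal or adjacent to $z$. ∎

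**Lemma 6 (Distant Steps Commute).** Realize a walk of length at most $R+1$ from $\pi$ by scripts, and color its steps red and blue. Suppose every red edit is at distance more than $2$ from every blue edit. Then the red scripts alone realize a walk in $\Gamma$, and each has the same vector as before.

*Proof.* No point occurring on the walk is within $2L$ of both a red site and a blue site, each measured on its own axis. For an original point, this would place the two edits within distance $2$. A new point is itself a red or a blue edit, and it would be within distance $1$ of an edit of the other color.

In particular, the red scripts remain applicable when the blue ones are omitted. Moreover, the blue edits never change the contexts of a point within $2L$ of a red site. The vector of a red step is the sum of the old and new features of these points, so it is unchanged. It is still nonzero and in the kernel of $H$, and the step still joins confusable permutations. ∎

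### C. Counting Overlapping Conflicts

Consider a family of scripts. Join two of their edits when their distance is at most $6$, and call the resulting components *groups*. The *incidence graph* is the bipartite multigraph on scripts and groups in which each edit gives one edge, from its script to its group.

**Definition 1 (Witness).** A witness is a sequence of $s\le S$ scripts $P_i\to P_i'$, with vectors $d_i$, such that:

1. the vectors $d_1,\dots,d_s$ are linearly independent;
2. each $F(P_i)+F(\pi)$ is a sum of some of the vectors $d_j$ with $j<i$;
3. the incidence graph is connected.

The witness *meets the boundary* if one of its sites is within $3L$ of $0$ or $n+1$. It *survives* if $H(d_i)=0$ for all $i$.

**Lemma 7 (Witness Count).** The witnesses with $s$ scripts and $g$ groups give at most $n^{ts+g+o(1)}$ sequences $(d_1,\dots,d_s)$. Those that meet the boundary give at most $n^{ts+g-1+o(1)}$.

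*Proof.* First, the anchors determine the sequence up to $O(1)$ choices. By condition 2 and Lemma 3(b), there are at most $2^s$ choices for the pattern of $P_i$ once the earlier vectors are known. The anchors give the ranks of the deleted and inserted points up to $O(B)$. These ranks determine the pattern of $P_i'$, and hence $d_i$.

Next, we claim that every point of $P_i$ is within $ci$, in both coordinates, of an original point or of a point inserted by a script $j<i$. By condition 2, its feature occurs in $P_\pi$ or in some $P_j$ or $P_j'$ with $j<i$. The claim follows from Lemma 3(a) by induction on $i$.

Now form a graph on the $4ts$ anchors, regarded as labeled objects, by joining those within distance $6$. Let $m$ be its number of components. There are $O(1)$ such labeled graphs. For each of them, the anchors can be chosen in $n^mL^{O(1)}$ ways, with one free choice per component. If the witness meets the boundary, one component has only $L^{O(1)}$ placements.

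It remains to show that $m\le ts+g$. For each of the $ts$ insertions, add an edge between its two anchors. The two anchors of every deletion are then connected as well. Indeed, by the claim, either both are within distance $1$ of a single original point, or they are within distance $1$ of the respective anchors of an earlier insertion.

The components of the enlarged graph are therefore exactly the $g$ groups. Adding $ts$ edges removes at most $ts$ components, so $m-ts\le g$. ∎

**Corollary 1 (Surviving Witnesses Are Small Trees).** With probability $1-o(1)$, every surviving witness has fewer than $s_0$ scripts, has a tree as its incidence graph, and avoids the boundary.

*Proof.* The incidence graph is connected and has $s+g$ vertices and $2ts$ edges. Hence $g\le(2t-1)s+1$, with equality only for a tree. By Lemma 7, there are at most $n^{(3t-1)s+1+o(1)}$ vector sequences of length $s$. At most $n^{(3t-1)s+o(1)}$ of them come from witnesses that are not trees or that meet the boundary.

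The vectors are independent, so each sequence survives with probability $2^{-rs}\le n^{-(3t-1+\varepsilon)s}$. The probability of a violation is therefore at most
$$\sum_{s=s_0}^{S}n^{1-\varepsilon s+o(1)}+\sum_{s=1}^{S}n^{-\varepsilon s+o(1)}=o(1).\qquad∎$$

### D. Proof of Proposition 1

Assume the conclusion of Corollary 1. We show that $\pi$ is good.

The *depth* of $d\in D_{R+1}(\pi)$ is the least length of a walk from $\pi$ whose last edge has vector $d$. For each $d$, fix such a shortest walk and realize it by scripts. Its last script is the *own script* of $d$. The vectors of its earlier steps are the *parents* of $d$, and they have smaller depth. A vector has at most $(R+1)^{R+1}$ ancestors, counting itself.

Two vectors are *linked* if their own scripts contain edits within distance $6$. Order $D_{R+1}(\pi)$ by nondecreasing depth. We prove the following by induction for every initial segment $E$:

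> $E$ is linearly independent. Its members are heavy and have depth at most $R$. Their own scripts are spread, and the incidence graph of these scripts is a forest. Each member is connected to its parents by links within the set consisting of itself and its parents.

Assume this for $E$, and let $d$ be the next vector.

*Step 1: $d$ is not in the span of $E$.* Suppose $d=\sum_{e\in I}e$ with $I\subseteq E$. Since $d\ne0$ and $d\notin E$, we have $|I|\ge2$. Call an edit of an own script of $I$ *private* if its group contains no other edit of these scripts.

Suppose there are $f>0$ nonprivate edits. They are the edges of a forest on at most $|I|$ scripts and at most $f/2$ groups. Thus $f\le|I|+f/2-1$, which gives $f\le2|I|-2$. The last bound also holds when $f=0$. The number of private edits is therefore at least
$$2t|I|-2|I|+2\ge4t-2\ge2t+2 .$$

Consider a feature that Lemma 4 assigns to a site of a private edit, and let $z$ be the original point to which it belongs. Suppose this feature lay in the support of another member of $I$. By Lemma 3(a), $z$ would be within $2L+c$ of a site of that member's own script. The two edits would then be within distance $2$, contrary to privacy.

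Each assigned feature of a private edit thus occurs in exactly one summand, so it lies in the support of $d$. Every edit has two sites, and therefore
$$|d|\ge(4t+4)(4L-O(k)).$$
This contradicts (1).

*Step 2: $d$ is connected to its parents.* On the shortest walk chosen for $d$, join two steps if they contain edits within distance $2$. This graph on the steps is connected. Otherwise, color the component of the last step red and all other steps blue. Lemma 6 would give a shorter walk whose last edge has vector $d$.

The parents of $d$ are heavy. By Lemma 5, every anchor of an earlier step is within distance $2$ of an anchor of the own script of its vector. Joined steps therefore have equal or linked vectors, as required.

*Step 3: the remaining properties.* Consider a component of the link graph on $E\cup\{d\}$. By Step 2 and the induction hypothesis, it contains all ancestors of its members.

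Suppose it has at least $s_0$ members. Take a connected subset of size $s_0$ and add all its ancestors. The resulting set is connected and has between $s_0$ and $S$ members. Its own scripts, listed in the chosen order, form a surviving witness. Here condition 1 holds by Step 1, and condition 2 holds because all parents are included. This contradicts Corollary 1.

Each component thus has fewer than $s_0$ members and itself gives a surviving witness. Its incidence graph is a tree, and it avoids the boundary.

If two sites of one script were within $3L$ on the same axis, their edits would lie in the same group and create a double edge. So all own scripts are spread, and $d$ is heavy by Lemma 4.

Finally, the vertices before the last step of the shortest walk for $d$ are distinct. Their feature vectors lie in $F(\pi)$ plus the span of the fewer than $s_0$ parents of $d$. By Lemma 3(b), there are at most $2^{s_0}=R$ such vertices. Hence $d$ has depth at most $R$, which completes the induction.

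It follows that $D_{R+1}(\pi)=D_R(\pi)$ and that this set is independent. Proposition 1 and Theorem 1 are proved. ∎

## IV. Efficient Codes for a Linear Number of Deletions

This section proves Theorem 2. Short horizontal and vertical windows of a codeword will identify the coarse coordinates of their points. An outer code then repairs the points that are lost or misread.

### A. The Inner Patterns and the Outer Code

Put
$$u=\lceil8/\varepsilon\rceil,\qquad h=\lceil2\log n/\log\log n\rceil,\qquad b=uh .$$
A member of $\mathcal S_b$ shares a pattern of length $h$ with at most $\binom bh^2b!/h!$ members of $\mathcal S_b$. Since $h!=n^{2-o(1)}$ and $4^b=n^{o(1)}$, a greedy search finds $\tau_1,\dots,\tau_n\in\mathcal S_b$ no two of which share a pattern of length $h$. The search takes time $n^{O(u)}$.

Choose a power of two $q$ such that $Q=q^2$ satisfies $n/(4b^3)<Q\le n/b^3$. Then $q^3\ge n$. We use the following standard fact about punctured Hermitian codes [11], [12].

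Let $g=q(q-1)/2$ and $0\le a<n\le q^3$. There is a linear code of length $n$ over $\mathbb F_Q$ with dimension at least $a-g+1$. It can be constructed and encoded in polynomial time. It can also be decoded in polynomial time from $e$ errors and $f$ erasures whenever $2e+f<n-a-g$.

We take $a=n-t-\lceil6n/u\rceil-g-1$.

### B. Encoding and Decoding

**Construction 1 (Encoder).** Encode the message as an outer codeword $(s_1,\dots,s_n)$, and create one point for each coordinate. Divide the coordinates into consecutive blocks of length $b$, the last of which may be short.

If coordinate $j$ has place $p$ in its block, give its point the label $(p,s_j)$. Identify the labels with the integers $1,\dots,bQ$. Points in the same block have different labels.

1. *Horizontal order.* List the blocks in order. Arrange each full block $i$ so that its labels have pattern $\tau_i$.
2. *Vertical order.* List the points by increasing label. Split the points of each label $\lambda$ into consecutive chunks of size $b$, with at most one short chunk. Arrange each full chunk so that its horizontal coordinates, read from bottom to top, have pattern $\tau_\lambda$.

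Use a fixed rule for all remaining choices, and output the pattern of the resulting diagram.

The second step preserves the vertical order of points with different labels. Block $i$ therefore retains the pattern $\tau_i$.

**Construction 2 (Decoder).** Cut the received diagram into consecutive horizontal windows of length $h$. If the pattern of a window occurs in some $\tau_i$, assign block index $i$ to all its points. Do the same vertically to assign labels.

A point with a valid block index $i$ and a valid label $(p,s)$ proposes the value $s$ for the coordinate at place $p$ of block $i$. Keep the coordinates with exactly one proposal, erase the others, and run the outer decoder.

### C. Proof of Theorem 2

A received window that lies inside one full block or one full chunk is read correctly, because no two inner patterns share a pattern of length $h$.

Each boundary between blocks spoils at most one horizontal window. Including the last short block and the leftover points, at most $hn/b+O(b)$ points receive a wrong block index or none.

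There are at most $n/b+bQ$ chunks, and the short chunks contain at most $b^2Q$ points in total. So at most $h(n/b+bQ)+b^2Q+h$ points receive a wrong label or none. Altogether, at most $2n/u+o(n)\le3n/u$ surviving points are misread.

If every surviving point were read correctly, the outer word would have at most $t$ erasures and no errors. Withdrawing the correct proposal of a misread point adds one erasure. Adding its incorrect proposal increases $2e+f$ by at most one more. Hence
$$2e+f\le t+6n/u<n-a-g,$$
and the outer decoder succeeds.

The outer dimension is at least $n-t-\tfrac34\varepsilon n-o(n)$, and $\log Q=(1-o(1))\log n$. This gives the stated code size. All steps run in time $n^{O(u)}$. ∎

## V. Redundancy Comparisons

The table lists the coefficient of $\log n$ in the bounds on $\operatorname{red}(n,t)$ for fixed $t$.

| Deletions | Lower bound in [2] | New lower bound | New upper bound | Upper bound in [2] |
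|---|---|---|---|---|
| $2$ | $2$ | $4$ | $5$ | $6$ |
| $3$ | $3$ | $6$ | $8$ | $9$ |
| $t$ | $t$ | $2t$ | $3t-1$ | $3t$ |

The gap between the coefficients falls from $2t$ to $t-1$. A systematic code with $m$ marker symbols has redundancy $m\log n+O(1)$. Theorem 1 therefore also shows that, for large $n$, every systematic code correcting $t$ PIDs needs at least $2t$ markers.

## VI. Conclusion

The GV exponent is not optimal for any fixed number of PIDs, and the optimal rate for a linear number of PIDs can be approached in polynomial time. The main remaining question is whether the lower-bound coefficient $2t$ can be attained for $t\ge2$. The first open case is whether two PIDs can be corrected with redundancy $(4+o(1))\log n$. It also remains to attain the coefficient $3t-1$ with an efficient systematic encoder.
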